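\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\USp}{U\!Sp}
\newcommand{\ep}{\epsilon}

\title[The weighted one-level density for every exponent]{A short proof of the weighted one-level density theorems, for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Riemann Hypothesis and the ratio conjecture, Fazzari computed the one-level density of three families of $L$-functions weighted by a small power of the central value. He treated each family and each exponent separately, partly by computer algebra. We give a single proof by hand, with the same hypotheses and the same error term. It works for every exponent, and so it yields the kernels that Fazzari conjectured in general. The main term is never expanded: it is determined by its shape and by its order of vanishing at the central point.
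\end{abstract}

\maketitle

\section{The weighted one-level density}

The Riemann Hypothesis is in force for every $L$-function below, and we write the non-trivial zeros of $L(s)$ as $\frac12+i\gamma$ with $\gamma\in\mathbb R$. For a family whose conductors have logarithm about $\ell$, the one-level density is the mean value of $\sum_\gamma f(\ell\gamma/2\pi)$, where $f$ is a test function. According to Katz and Sarnak \cite{KS}, it should tend to $\int fW_G$, for a kernel $W_G$ that depends only on the symmetry type $G$ of the family.

Fazzari \cite{Faz} studied the same mean with a weight $\omega$ that is a power of the central value, for the three families in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
G&\eta&L(s)&\text{range}&q&\ell&\omega\\ \hline
U&0&\zeta(s+it)&X\le t\le 2X&t&\log X&|L(\tfrac12)|^{2k}\\
\USp&1&L(s,\chi_d)&1<d\le X&d&\log X&L(\tfrac12)^{k}\\
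SO^+&-1&L_\Delta(s,\chi_d)&1<d\le X&d^2&2\log X&L(\tfrac12)^{k}
\end{array}
\]
Here $k\ge0$ is an integer, $d$ runs over fundamental discriminants, and $\Delta$ is the normalized cusp form of weight $12$. The number $q$ is the conductor up to a constant, and $\eta$ is a label for the symmetry type. With $\langle\,\cdot\,\rangle$ denoting the mean over the given range of $t$ or $d$, the weighted one-level density is
\begin{equation}\label{defD}
\mathcal D_k^G(f):=\frac1{\langle\omega\rangle}\Big\langle\omega\sum_\gamma f\Big(\frac{\ell\gamma}{2\pi}\Big)\Big\rangle .
\end{equation}
Assuming the ratio conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ}, Fazzari evaluated \eqref{defD} for $k\le2$ in the first family and for $k\le4$ in the other two. The case $k=0$ goes back to Conrey and Snaith \cite{CS}. The conjecture produces a sum of many terms, each singular when certain auxiliary shifts vanish. In \cite{Faz} the limit of this sum is computed in each of the ten cases with $k\geq1$, five of them with Sage, and a formula for general $k$ is conjectured from the results.

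Several later works dispense with the ratio conjecture for small $k$, at the price of restricting the support of $\widehat f$. Bettin and Fazzari \cite{BF} treat the zeta function, Sugiyama and Suriajaya \cite{SS} treat Dirichlet $L$-functions, and Wei, Yang and Zhao \cite{WYZ} treat Hilbert modular forms. For general $k$, the last paper conjectures an orthogonal kernel given by $k$-fold contour integrals and matches it with Fazzari's for $k\le4$. Cooper and Snaith \cite{CoS} use multiple contour integrals to study the underlying mixed moments over $SO(2N)$ and $\USp(2N)$. We know of no earlier proof of Fazzari's theorems that avoids the case-by-case computation.

Our proof rests on one observation: a weight that contains the factor $L(\frac12+\alpha)$ gives no mass to $L$-functions with a zero at $\frac12+\alpha$. The main term of the ratio conjecture inherits this property from its symmetry in the shifts. When the shifts tend to $0$, the kernel therefore acquires a zero of order at least $2k$, which amounts to $k$ linear conditions. The shape of the main term leaves only $k$ coefficients of the kernel unknown, and these conditions determine them.

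\section{Statement of main results}

For $k\ge0$ we put
\begin{equation}\label{defP}
P_G^k(y):=-k-\frac\eta2+\sum_{j=1}^k(-1)^{j-1}\,\frac{(k+\eta j)\,(k+j-1)!}{j!\,(j-1)!\,(k-j)!}\,\frac{y^{2j-1}}{2j-1}
\end{equation}
and
\begin{equation}\label{defW}
W_G^k(x):=1+2\int_0^1P_G^k(y)\cos(2\pi xy)\,dy .
\end{equation}
We call $f$ \emph{admissible} if it is even, real on $\mathbb R$, holomorphic for $|\Im z|<2$, and $f(x)\ll1/(1+x^2)$.\footnote{The decay is understood to be uniform in a strip about the real axis. This is how it is used in \cite{Faz}, where $f$ is integrated along lines parallel to that axis. We use it for $|\Im z|\le1/2\pi$; any thinner strip would do, after scaling the shifts below by a constant.} Implied constants may depend on $k$ and $f$.

\begin{thm}\label{main}
Let $k\ge0$ be an integer and let $G\in\{U,\USp,SO^+\}$. Assume the Riemann Hypothesis and the ratio conjecture (Conjecture \ref{RC}) for the corresponding family. Then, for every admissible $f$,
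\[
\mathcal D_k^G(f)=\int_{-\infty}^{+\infty}f(x)W_G^k(x)\,dx+O\Big(\frac1{\log X}\Big).
\]
\end{thm}

This contains Theorems 2.1, 2.3 and 2.5 of \cite{Faz}. The proof also gives the unconditional random matrix analogues, Theorems 2.2, 2.4 and 2.6 there, again for every $k$. To state them, let $\langle\,\cdot\,\rangle$ be the Haar mean over $g$ in $U(\ell)$, $\USp(\ell)$ or $SO(\ell)$, with $\ell$ even in the last two cases. Put
\begin{equation}\label{charpoly}
L(\tfrac12+w):=\det(I-e^{-w}g),
\end{equation}
and define $\omega$ as in the table. If $e^{i\theta_1},\dots,e^{i\theta_\ell}$ are all the eigenvalues of $g$, then $\gamma$ runs over the numbers $\theta_j+2\pi m$ with $m\in\mathbb Z$. So \eqref{defD} becomes the weighted mean of the periodized linear statistic of the eigenangles.

\begin{thm}\label{rmt}
For these three matrix groups, every integer $k\ge0$ and every even Schwartz function $f:\mathbb R\to\mathbb R$, the quantity \eqref{defD} tends to $\int fW_G^k$ as $\ell\to\infty$. For admissible $f$ it equals $\int fW_G^k+O(1/\ell)$.
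\end{thm}

The existence of these limits is not new. The weighted Haar measures are ensembles of Jacobi type, whose limiting densities are known in terms of Bessel functions (see \cite{Sn,Mil,DFF}). We do not use those results.

\subsection{Comparison with Fazzari's kernels}
Formula \eqref{defP} gives $P_U^0=0$, $P_U^1=y-1$, $P_U^2=-2y^3+4y-2$, $P^0_{SO^+}=\frac12$ and
\begin{align*}
P^0_{\USp}=P^1_{SO^+}&=-\tfrac12,&
P^2_{\USp}=P^3_{SO^+}&=-4y^3+6y-\tfrac52,\\
P^1_{\USp}=P^2_{SO^+}&=2y-\tfrac32,&
P^3_{\USp}=P^4_{SO^+}&=12y^5-20y^3+12y-\tfrac72,
\end{align*}
as well as $P^4_{\USp}=-40y^7+84y^5-60y^3+20y-\frac92$. These are the polynomials tabulated in \cite[Section 2.1]{Faz}. The trigonometric expressions in his theorems follow by integrating \eqref{defW} by parts: with $P=P_G^k$ and $\theta=2\pi x$,
\[
W_G^k(x)=1+2\sum_{m\ge0}(-1)^m\bigg(\frac{P^{(2m)}(1)\sin\theta}{\theta^{2m+1}}+\frac{P^{(2m+1)}(1)\cos\theta-P^{(2m+1)}(0)}{\theta^{2m+2}}\bigg).
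\]
For general $k$, the polynomial $P^k_{\USp}$ is the one in \cite[Conjecture 2.1]{Faz}, because
\[
\frac{(k+j)!}{j!\,(j-1)!\,(k-j)!}=\frac{k(k+1)}j\binom{k-1}{j-1}\binom{k+j}{j-1}.
\]
The other properties of the kernels predicted in \cite[Conjectures 2.1 and 2.2]{Faz} are contained in the following statement.

\begin{cor}\label{cor}
For every $k\ge0$ we have $W_{SO^+}^{k+1}=W_{\USp}^k$ and $2W_U^k=W_{\USp}^k+W_{SO^+}^k$. Moreover, as $x\to0$,
\[
W_G^k(x)=\frac{(1-\eta)(\pi x)^{2k}}{(2k-1)!!\,(2k+1)!!}+O(x^{2k+2}).
\]
\end{cor}

\section{Proof of Theorem \ref{main} and Theorem \ref{rmt}}

We treat the three symmetry types together. Let $n=2k$ if $G=U$, and $n=k$ otherwise. We use variables $a=(a_1,\dots,a_n)$ and $b=(b_0,\dots,b_n)=(b_0,a)$. A sum over $\ep$ runs over all vectors of signs $\pm1$ of the relevant length, $n$ or $n+1$, \emph{except that for $G=U$ exactly $k$ of the signs are negative}. For any sign vector $\ep$ and any $x$ of the same length, put
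\[
D_\ep(x):=\prod(\ep_ix_i+\ep_jx_j),\quad\text{the product being over }
\begin{cases}
i<j\text{ with }\ep_i\ne\ep_j&(G=U),\\
i\le j&(G=\USp),\\
i<j&(G=SO^+).
\end{cases}
\]
Let $J(\ep)=\{j:\ep_j=-1\}$ if $G=U$, and let $J(\ep)$ consist of all the indices otherwise. Define
\[
Y_\ep(b;z):=\frac{\prod_{j\in J(\ep)}(z+\ep_jb_j)}{D_\ep(b)}\times
\begin{cases}1&(G=U,\ \USp),\\ 1/(2z)&(G=SO^+).\end{cases}
\]
This is homogeneous of degree $-\kappa$, where $\kappa=k^2$ for $G=U$ and $\kappa=k(k+\eta)/2$ otherwise. Let $Y^\zeta_\ep$ be obtained from $Y_\ep$ on replacing each linear factor $x$, including $2z$, by $1/\zeta(1+x)$.

Write $L_{1}(\alpha)=L(\frac12+\alpha)$ and $L_{-1}(\alpha)=\overline{L(\frac12-\bar\alpha)}$. The functional equation reads $L_1=\mathcal XL_{-1}$, where $\mathcal X(0)=1$ if $G\ne U$. For $|\alpha|\le\frac14$, Stirling's formula gives
\begin{equation}\label{stirling}
|\mathcal X(\alpha)|\asymp q^{-\Re\alpha},\qquad \frac{\mathcal X'}{\mathcal X}(\alpha)=-\log q+O(1).
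\end{equation}
Finally, let $\sigma_j=1$ for $j\le k$ and $\sigma_j=-1$ for $j>k$. We need the ratio conjecture only with one denominator and with small shifts.\footnote{In the unitary conjecture as printed in \cite{CFZ,Faz}, $\chi(s-\alpha_{\sigma(k)})$ should read $\chi(s+\alpha_{\sigma(k)})$, as the identity permutation shows. We state the corrected form, which is the one applied in \cite{Faz}. For the range of the shifts, see the remark in Section \ref{secan}.}

\begin{conj}[{\cite[Conjectures 5.1--5.3]{CFZ}}]\label{RC}
Uniformly for $\alpha_0,\dots,\alpha_n,w$ in a fixed small disc about $0$, with $\Re\alpha_j\ll1/\ell$ and $0<\Re w\asymp1/\ell$, we have
\[
\bigg\langle\frac{\prod_{j=0}^nL_{\sigma_j}(\alpha_j)}{L_1(w)}\bigg\rangle
=\sum_\ep\bigg\langle\prod_{j=0}^n\mathcal X(\alpha_j)^{\frac{\sigma_j-\ep_j}2}\bigg\rangle
Y_\ep^\zeta(\alpha;w)\,\mathcal A_\ep(\alpha;w)+O\big(X^{-1/2+o(1)}\big).
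\]
\end{conj}

Here $\mathcal A_\ep$ is the Euler product attached to the family in \cite{CFZ}, with the shifts permuted or reflected according to $\ep$. It is independent of $X$ and holomorphic near the origin, where it converges absolutely. (For $SO^+$ one first takes out factors $L(s,\mathrm{sym}^2\Delta)^{\pm1}$ with $s$ near $1$, which are holomorphic and non-zero.) Its value $\mathcal A$ at the origin does not depend on $\ep$. Also $\mathcal A\ne0$, since its factor at $p$ is $(1-1/p)^\kappa$ times the limiting mean of the Euler factor of $\omega$ at $p$, and this is positive. We use nothing else about $\mathcal A_\ep$.

After rescaling, the main term will be described by the functions
\begin{align*}
m_\ep(a)&:=\frac{e^{\ep\cdot a/2}}{D_\ep(a)},& M(a)&:=\sum_\ep m_\ep(a),\\
T_\ep(b;z)&:=e^{(\ep\cdot b-b_0)/2}\,Y_\ep(b;z),& S(a;z)&:=\sum_\ep\frac{\partial T_\ep}{\partial b_0}(z,a;z).
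\end{align*}
Write $\ep=(\ep_0,\ep')$. If $\ep_0=-1$, then $T_\ep$ contains the factor $z-b_0$. If $\ep_0=1$, then $T_\ep$ equals
\[
m_{\ep'}(a)\prod_{j\in J(\ep')}\frac{z+\ep_ja_j}{b_0+\ep_ja_j}\qquad\text{times}\qquad 1,\quad\frac{z+b_0}{2b_0}\quad\text{or}\quad\frac{z+b_0}{2z},
\]
according as $G=U$, $\USp$ or $SO^+$. Hence
\begin{equation}\label{diag}
T_\ep(z,a;z)=m_{\ep'}(a)\ \text{ if }\ep_0=1,\qquad T_\ep(z,a;z)=0\ \text{ if }\ep_0=-1.
\end{equation}
Splitting $S$ according to $\ep_0$, we get $S=S_++e^{-z}S_-$, where
\begin{equation}\label{Splus}
S_+(a;z)=-\sum_\ep m_\ep(a)\bigg(\frac\eta{2z}+\sum_{j\in J(\ep)}\frac1{z+\ep_ja_j}\bigg)
\end{equation}
and
\begin{equation}\label{Sminus}
S_-(a;z)=
\begin{cases}
\displaystyle\frac\eta{2z}\sum_\ep m_\ep(a)\prod_{j=1}^k\frac{\ep_ja_j+z}{\ep_ja_j-z}&(G\ne U),\\[3ex]
\displaystyle-\sideset{}{'}\sum_\ep m_\ep(a)\frac{\prod_{\ep_j=-1}(z-a_j)}{\prod_{\ep_j=1}(a_j-z)}&(G=U).
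\end{cases}
\end{equation}
In the primed sum exactly $k-1$ of the $2k$ signs are negative.

The theorems follow from two propositions. The first is unconditional, and it takes the place of the computations in \cite{Faz}.

\begin{prop}\label{alg}
The functions $M$ and $S$ are entire, $M(0)\neq0$, and
\[
S(0;z)=M(0)\int_0^1P_G^k(y)e^{-zy}\,dy .
\]
\end{prop}

\begin{prop}\label{an}
Put $\Lambda(z)=L(\frac12+z/\ell)$. Under the hypotheses of Theorem \ref{main} there is a constant $c\in(0,\frac18)$ such that, uniformly for $\Re z=1$ and $|\Im z|\le c\ell$,
\[
\langle\omega\rangle=\mathcal A\ell^\kappa\big(M(0)+O(1/\ell)\big),\qquad
\Big\langle\omega\,\frac{\Lambda'}\Lambda(z)\Big\rangle=\mathcal A\ell^\kappa\big(S(0;z)+O(1/\ell)\big).
\]
\end{prop}

\subsection{Proof of Proposition \ref{alg}}
Steps 1 and 2 are standard, and are included for completeness. The cancellation of poles is as in \cite{CFKRS}, the determinant is a scaled form of the character formulae in \cite{BG}, and $M(0)$ is the moment constant of \cite{KeS} up to normalization. The main argument is in Steps 3--5.

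\medskip\noindent\emph{Step 1: the poles cancel.}
Call a function \emph{symmetric} if it is invariant under permutations of its variables and, when $G\ne U$, also under their changes of sign. According as $G=U$, $\USp$ or $SO^+$, let $V(a)$ be
\[
\prod_{i<j}(a_j-a_i),\qquad\prod_j2a_j\prod_{i<j}(a_j^2-a_i^2)\qquad\text{or}\qquad\prod_{i<j}(a_j^2-a_i^2).
\]
Every $D_\ep$ divides $V$. We claim that
\begin{equation}\label{cancel}
\text{if $F$ is symmetric and $VF$ is entire, then $F$ is entire.}
\end{equation}
Indeed, the linear factors of $V$ define distinct hyperplanes. The function $VF$ is odd under the reflection in each of them, so it vanishes on each and is divisible by $V$.

This shows that $M$ is entire. Next, the function
\[
R(b;z):=e^{(b_0-z)/2}\sum_\ep T_\ep(b;z)=e^{-z/2}\sum_\ep e^{\ep\cdot b/2}\,Y_\ep(b;z)
\]
is symmetric in all the $n+1$ variables $b$, and \eqref{diag} gives
\begin{equation}\label{RM}
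R(z,a;z)=M(a),\qquad \frac{\partial R}{\partial b_0}(z,a;z)=S(a;z)+\frac12M(a).
\end{equation}
For $G\ne SO^+$, \eqref{cancel} in the variables $b$ shows that $R$ is entire, and hence so is $S$. For $G=SO^+$ it shows that $zR$ is entire. As $zR$ is even in $b_0$, its derivative in $b_0$ vanishes at $b_0=z=0$, so $S$ is entire in this case too.

\medskip\noindent\emph{Step 2: $M(0)\ne0$.}
For $k=0$ we have $M=1$. For $k\ge1$, let $u_1,\dots,u_n$ be the functions
\[
x^me^{\pm x/2}\quad(G=U),\qquad x^me^{x/2}-\eta(-x)^me^{-x/2}\quad(G\ne U),\qquad 0\le m<k.
\]
They are linearly independent solutions of $(\partial_x^2-\frac14)^ku=0$, odd for $\USp$ and even for $SO^+$. Expand $\det(u_i(a_j))$ by Laplace's rule along the rows $x^me^{x/2}$ if $G=U$, and by linearity in each column otherwise. Vandermonde's formula then gives
\[
\det(u_i(a_j))=\pm V(a)M(a).
\]
Letting $a\to0$, we see that $M(0)$ is a non-zero multiple of $\det(u_i^{(r)}(0))$. Here $0\le r<2k$, with $r$ odd for $\USp$ and even for $SO^+$. If this determinant were zero, a non-trivial combination of the $u_i$ would vanish to order at least $2k$ at $0$. That is impossible for a non-zero solution of a linear differential equation of order $2k$ with constant coefficients.

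\medskip\noindent\emph{Step 3: the shape of $S(0;z)$.}
Let $c_1,\dots,c_{2k}$ be the numbers $a_j$ if $G=U$, and the numbers $\pm a_j$ otherwise. By \eqref{Splus} and \eqref{Sminus}, the functions $z\prod_j(z-c_j)\,S_\pm(a;z)$ are polynomials in $z$ of degree at most $2k$. By \eqref{cancel}, their coefficients are entire in $a$. So $S_\pm(0;z)$ are polynomials in $1/z$, of degree at most $2k+1$ and without constant term.

Since $m_{-\ep}(-a)=m_\ep(a)$, replacing $\ep$ by $-\ep$ gives $M(-a)=M(a)$ and
\[
S_+(-a;-z)=\sum_\ep m_\ep(a)\bigg(\frac\eta{2z}+\sum_{j\in J(-\ep)}\frac1{z-\ep_ja_j}\bigg).
\]
For every $\ep$, this inner sum and the one in \eqref{Splus} together contain each $1/(z-c_j)$ exactly once. Therefore
\[
S_+(a;z)-S_+(-a;-z)=-M(a)\bigg(\frac\eta z+\sum_{j=1}^{2k}\frac1{z-c_j}\bigg),
\]
and the odd part of $S_+(0;z)$ is $-M(0)(k+\eta/2)/z$. Now $\int_0^\infty y^re^{-zy}dy=r!/z^{r+1}$ for $\Re z>0$. So we may write $S_+(0;z)=M(0)\int_0^\infty P(y)e^{-zy}dy$, with
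\begin{equation}\label{shape}
P(y)=-k-\frac\eta2+\sum_{j=1}^kp_jy^{2j-1}
\end{equation}
for some numbers $p_j$. It follows that
\[
S(0;z)-M(0)\int_0^1P(y)e^{-zy}dy=e^{-z}S_-(0;z)+M(0)\int_1^\infty P(y)e^{-zy}dy .
\]
The left side is entire, while the right side is $e^{-z}$ times a polynomial in $1/z$ without constant term. So both sides vanish. It remains to find the $p_j$, and we may assume that $k\ge1$.

\medskip\noindent\emph{Step 4: the vanishing at the origin.}
By the symmetry of $R$ and the first identity in \eqref{RM},
\[
R(b_0,a_1,a_2,\dots,a_n;a_1)=R(a_1,b_0,a_2,\dots,a_n;a_1)=M(b_0,a_2,\dots,a_n).
\]
Differentiating at $b_0=a_1$ and using the second identity, we get
\[
S(a;a_1)+\frac12M(a)=\frac{\partial M}{\partial a_1}(a).
\]
The right side changes sign under $a\mapsto-a$. Hence the entire function
\[
\rho(a;z):=M(a)+S(a;z)+S(-a;-z)
\]
vanishes at $z=a_1$. Being symmetric in $a$, it vanishes at all of $c_1,\dots,c_{2k}$. Let $a\to0$, keeping these points distinct. Hurwitz's theorem and Step 3 give
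\begin{equation}\label{vanish}
1+2\int_0^1P(y)\cosh(zy)\,dy=\frac{\rho(0;z)}{M(0)}=O(z^{2k})\qquad(z\to0).
\end{equation}

\medskip\noindent\emph{Step 5: the coefficients.}
As in the classical construction of the M\"untz--Legendre polynomials, we look at the zeros and poles of the rational function
\[
\mu(s):=\int_0^1P(y)y^s\,dy=-\frac{k+\eta/2}{s+1}+\sum_{j=1}^k\frac{p_j}{s+2j}.
\]
By \eqref{vanish}, $\mu(0)=-\frac12$ and $\mu(2m)=0$ for $1\le m<k$. Over the common denominator, $\mu$ has a numerator of degree at most $k$. Thus
\begin{equation}\label{mu}
\mu(s)=\frac{As+B}{s+1}\cdot\frac{\prod_{m=1}^{k-1}(2m-s)}{\prod_{m=1}^k(2m+s)}
\end{equation}
for some constants $A,B$. The value at $s=0$ gives $B/2k=-\frac12$, and the residue at $s=-1$ gives $B-A=-k-\eta/2$. So $A=\eta/2$ and $B=-k$. The residue at $s=-2j$ is then
\[
p_j=\frac{k+\eta j}{2j-1}\cdot\frac{(k+j-1)!/j!}{(-1)^{j-1}(j-1)!\,(k-j)!},
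\]
which says that $P=P_G^k$.\qed

\subsection{Proof of Proposition \ref{an}}\label{secan}
Put $\omega(a)=\prod_{j=1}^ne^{\sigma_ja_j/2}L_{\sigma_j}(a_j/\ell)$, so that $\omega(0)=\omega$. Since $Y_\ep$ is homogeneous, Conjecture \ref{RC} with $\alpha=b/\ell$ and $w=z/\ell$ gives
\begin{equation}\label{scaled}
\Big\langle\omega(a)\frac{\Lambda(b_0)}{\Lambda(z)}\Big\rangle=\mathcal A\ell^\kappa\sum_\ep T_\ep(b;z)\,H_\ep\Big(\frac b\ell;\frac z\ell\Big)+O(X^{-1/3}),
\end{equation}
where
\[
H_\ep(\alpha;w):=\bigg\langle\prod_{j=0}^n\big(e^{\ell\alpha_j}\mathcal X(\alpha_j)\big)^{\frac{\sigma_j-\ep_j}2}\bigg\rangle\,\frac{Y_\ep^\zeta(\alpha;w)}{Y_\ep(\alpha;w)}\,\frac{\mathcal A_\ep(\alpha;w)}{\mathcal A}.
\]
On a fixed polydisc about the origin, $H_\ep$ is holomorphic and bounded uniformly in $X$. For the first factor this follows from \eqref{stirling}, since $e^\ell/q\gg1$ and $\langle(e^\ell/q)^{1/4}\rangle\ll1$. The second factor is a product of terms $(x\zeta(1+x))^{\pm1}$. Moreover $H_\ep(0;0)=1$; for $G=U$ this uses $\sum_j(\sigma_j-\ep_j)=0$. Hence, on a smaller polydisc,
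\begin{equation}\label{H}
H_\ep(\alpha;w)=1+O(|\alpha|+|w|),\qquad \partial H_\ep/\partial\alpha_0\ll1 .
\end{equation}

Let $c$ be small, let $z$ be as in the statement, and take
\[
a_j=\frac{j\tau}{2n}\quad(1\le j\le n),\qquad|\tau|=1 .
\]
Then $m_\ep(a)\ll1$ for all sign vectors $\ep$, and $|z\pm a_j|\asymp|z|$. Setting $b_0=z=1$ in \eqref{scaled} and using \eqref{diag} and \eqref{H}, we get
\begin{equation}\label{first}
\langle\omega(a)\rangle=\mathcal A\ell^\kappa\big(M(a)+O(1/\ell)\big).
\end{equation}
Next we differentiate \eqref{scaled} in $b_0$ at $b_0=z$. The error term keeps its size, by Cauchy's estimate on $|b_0-z|\le\frac14$. The terms of the sum in which the derivative falls on $H_\ep$ are $O(1/\ell)$, by \eqref{diag} and \eqref{H}. The other terms are those of $S_++e^{-z}S_-$, multiplied by factors $1+O(|z|/\ell)$. Each term of \eqref{Splus} and \eqref{Sminus} is $O(1/|z|)$, so
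\begin{equation}\label{second}
\Big\langle\omega(a)\frac{\Lambda'}\Lambda(z)\Big\rangle=\mathcal A\ell^\kappa\big(S(a;z)+O(1/\ell)\big).
\end{equation}
The left sides of \eqref{first} and \eqref{second} are holomorphic for $|\tau|\le1$, and so are $M(a)$ and $S(a;z)$ by Proposition \ref{alg}. Averaging over the circle $|\tau|=1$ therefore replaces $a$ by $0$.\qed

\begin{rem*}
In \cite{Faz} the conjecture is stated for $\Re\alpha_j\asymp1/\ell$ only, although the shifts are later sent to $0$. That narrower form also suffices here. Consider the error terms in \eqref{scaled} at $b_0=z=1$ and in its derivative at $b_0=z$, as functions of $\tau$. By the narrower conjecture they are $O(X^{-1/3})$ for $|\tau-1|\le\frac14$. They are holomorphic on the annulus $\frac12\le|\tau|\le\frac32$. There they are $O(X^{o(1)})$, by \eqref{logder} below and the Lindel\"of bound, both of which follow from the Riemann Hypothesis. By the two-constants theorem they are $O(X^{-\delta})$ on $|\tau|=1$ for some $\delta>0$, and this is all that \eqref{first} and \eqref{second} require.
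\end{rem*}

\subsection{Proof of Theorem \ref{main}}\label{secmain}
We have $\omega\ge0$. Indeed, for $G\ne U$ the function $L$ is real and non-zero on $(\frac12,\infty)$, and it tends to $1$. We also use the standard estimates
\begin{align}
\#\{\gamma:|\gamma-u|\le1\}&\ll\ell+\log(2+|u|)&&(u\in\mathbb R),\label{count}\\
\frac{\Lambda'}\Lambda(z)&\ll\frac\ell{|\Re z|}&&(|z|\le\ell/4),\label{logder}\\
\frac{\Lambda'}\Lambda(z)+\overline{\frac{\Lambda'}\Lambda(-\bar z)}&=-1+O(r/\ell)&&(|z|\le\ell/4),\label{fe}
\end{align}
where $r:=1+|\ell-\log q|$. The first two follow from \cite[Proposition 5.7]{IK} and the Riemann Hypothesis. The third is the functional equation combined with \eqref{stirling}.

Following \cite{CS,Faz}, we write the sum over zeros as a contour integral. To keep the contour short we insert a damping factor, borrowed from Newman's proof of the prime number theorem \cite{New}. Let $h=c\ell$ and
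\[
\phi(z):=f\Big(\frac z{2\pi i}\Big),\qquad\phi_h(z):=\Big(1+\frac{z^2}{h^2}\Big)\phi(z).
\]
For $|\Re z|\le1$ we have $\phi(z)\ll1/(1+|z|^2)$, and so $\phi_h(z)=\phi(z)+O(\ell^{-2})$. By \eqref{count}, there are $O(\ell)$ zeros with $|\gamma|<c$, and $\sum_{|\gamma|\ge c}(\ell\gamma)^{-2}\ll1/\ell$. Hence
\[
\sum_\gamma f\Big(\frac{\ell\gamma}{2\pi}\Big)=\sum_{|\gamma|<c}\phi_h(i\ell\gamma)+O\Big(\frac1\ell\Big)=\frac1{2\pi i}\oint\phi_h(z)\frac{\Lambda'}\Lambda(z)\,dz+O\Big(\frac1\ell\Big),
\]
where the contour is the rectangle with vertices $\pm1\pm ih$. A zero of $\Lambda$ at $\pm ih$ does no harm, since $\phi_h$ vanishes there.

On the horizontal sides $\phi_h(z)\ll|\Re z|/\ell^3$, so by \eqref{logder} they contribute $O(\ell^{-2})$. We map the left side to the right side by $z\mapsto-\bar z$, using \eqref{fe} and $\phi_h(-\bar z)=\overline{\phi_h(z)}$. On taking real parts we obtain
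\begin{equation}\label{explicit}
\sum_\gamma f\Big(\frac{\ell\gamma}{2\pi}\Big)=\Re\,\frac1{2\pi i}\int_{1-ih}^{1+ih}\phi_h(z)\Big(1+2\frac{\Lambda'}\Lambda(z)\Big)dz+O\Big(\frac r\ell\Big).
\end{equation}

By the two propositions, $\langle\omega\rangle\asymp\ell^\kappa$. We also have $\langle\omega r\rangle\ll\ell^\kappa$. For $G=U$ this holds because $r\ll1$. Otherwise $r\ll1+\log(X/d)$, and Proposition \ref{an} with $y$ in place of $X$ gives
\[
\sum_{d\le X}\omega\log\frac Xd=\int_1^X\sum_{d\le y}\omega\,\frac{dy}y\ll X\ell^\kappa .
\]
We now multiply \eqref{explicit} by $\omega/\langle\omega\rangle\ge0$ and take the mean. Since $|\phi_h|$ has a bounded integral along the segment, Propositions \ref{alg} and \ref{an} give
\[
\mathcal D_k^G(f)=\Re\,\frac1{2\pi i}\int_{1-ih}^{1+ih}\phi_h(z)\Big(1+2\int_0^1P_G^k(y)e^{-zy}dy\Big)dz+O\Big(\frac1\ell\Big).
\]
The function in parentheses is entire, and it is bounded for $|\Re z|\le1$. So, at a cost of $O(1/\ell)$, we may replace $\phi_h$ by $\phi$ and integrate over the whole line $\Re z=1$. We then move this line to the imaginary axis and put $z=2\pi ix$. By \eqref{defW}, the result is $\int fW_G^k+O(1/\ell)$.\qed

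\subsection{Proof of Theorem \ref{rmt}}
For the functions \eqref{charpoly}, Theorems 4.1--4.3 of \cite{CFZ} state that the formula of Conjecture \ref{RC} holds without error term for $\Re w>0$, with $e^{-\ell\alpha}$ in place of $\mathcal X(\alpha)$, with $(1-e^{-x})^{-1}$ in place of $\zeta(1+x)$, and with $\mathcal A_\ep=1$. Clearly $\omega\ge0$ and \eqref{count} holds. The identity
\[
\frac{\Lambda'}\Lambda(z)=\frac1\ell\sum_{j=1}^\ell\frac1{e^{z/\ell-i\theta_j}-1}
\]
gives \eqref{logder}, and it gives \eqref{fe} without error term. So Sections \ref{secan} and \ref{secmain} apply with $r=1$, and they prove the statement for admissible $f$.

Now let $f$ be a real even Schwartz function, and let $\delta>0$. The function $f_0(x)=1/(4+x^2)$ is admissible. By density in the Schwartz space, there is a real even $f_1$ with $\widehat{f_1}\in C_c^\infty(\mathbb R)$ and $|f-f_1|\le\delta f_0$ on $\mathbb R$. This $f_1$ is admissible too. Since $\omega\ge0$,
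\[
|\mathcal D_k^G(f)-\mathcal D_k^G(f_1)|\le\delta\,\mathcal D_k^G(f_0)\ll\delta .
\]
As $W_G^k$ is bounded, we also have $\int(f-f_1)W_G^k\ll\delta$. We conclude by letting $\ell\to\infty$ and then $\delta\to0$.\qed

\section{Proof of Corollary \ref{cor}}

In \eqref{defP}, the pairs $(k,\eta)=(m,1)$ and $(m+1,-1)$ give the same polynomial, and this is the first relation. The second holds because \eqref{defP} is an affine function of $\eta$.

The behaviour at $0$ is immediate for $k=0$. For $k\ge1$ we expand the cosine in \eqref{defW}, which gives
\[
W_G^k(x)=1+2\sum_{m\ge0}(-1)^m\mu(2m)\frac{(2\pi x)^{2m}}{(2m)!}.
\]
By Step 5, the coefficient of $x^{2m}$ vanishes for $m<k$, and \eqref{mu} gives
\[
2(-1)^k\mu(2k)=(1-\eta)\frac{k!^2}{(2k+1)!}.
\]
The claim follows from $(2k)!\,(2k+1)!=4^kk!^2\,(2k-1)!!\,(2k+1)!!$.\qed

\end{document}
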